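# Phase Space Analysis of the Recurrence of Dynamical Matching in a Stretched Caldera Potential Energy Surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies of the stretched caldera have found a critical value of the stretching parameter $\lambda$ below which dynamical matching is lost. We prove that, at energies near that of the upper saddles, no single critical value exists. For small $\lambda$ the outcome is governed by a phase $\Phi/\lambda$, where $\Phi$ is an explicit integral. Away from three boundary values of $\cos(\Phi/\lambda)$, all incoming trajectories are matched when this cosine is negative, and none is matched when it is positive. At a fixed energy $E$ slightly above the saddle energy $E_s$, complete matching is therefore lost and regained at least $c/(E-E_s)$ times as $\lambda$ varies. More generally, for $E-E_s=O(\lambda)$ we obtain the limiting map from the entrance of the caldera to its exits. It acts on a Stokes multiplier of the first Painlevé equation.

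## 1. Introduction

Several organic reactions, including the vinylcyclopropane–cyclopentene rearrangement, pass through a flat region of the potential energy surface that is surrounded by four index-1 saddles. Such a region is called a caldera. A trajectory that enters over one of the two upper saddles tends to leave over the diagonally opposite lower saddle, although a statistical theory gives equal weight to the two lower exits. This is dynamical matching [Carpenter, 1995].

Collins *et al.* [2014] studied a two dimensional caldera with a stretching parameter $\lambda$. Their simulations showed that the yields depend strongly on $\lambda$, and they observed passage from one upper saddle to the other. The phase space of the unstretched model was described by Katsanikas & Wiggins [2018]. For the stretched model at $E=28$, Katsanikas & Wiggins [2019] reported matching for $\lambda>0.72$ and its loss for $\lambda\le0.72$. They attributed the loss to the decrease of the Hénon stability parameter of the upper periodic orbits, and they found no transport between the upper saddles. Katsanikas *et al.* [2020a,b] then identified the loss with a heteroclinic bifurcation, at $\lambda=0.778$ in their computations. These results are numerical, and they describe one transition.

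In this paper we prove that complete matching returns in windows that accumulate at $\lambda=0$, for excess energies up to a small multiple of $\lambda$. We locate the windows and determine what the trajectories do between them. The results are asymptotic in $\lambda$. They neither compute nor contradict the position of the first transition.

The trajectories cross a separatrix of the transverse motion just where that separatrix is born. The theory of separatrix crossing [Neishtadt, 2017] assumes a nondegenerate saddle and gives probabilities, whereas complete matching is a statement about every trajectory. It is known that the first Painlevé equation appears near such a point [Diminnie & Haberman, 2000; Lerman & Yakovlev, 2015]. We show that for the caldera this approximation remains valid through the poles. We then use results of Kapaev [1988] and Masoero [2010a,b] to connect the two sides of the caldera.

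Section 2 describes the model and Section 3 states the results. Section 4 contains the analysis of the phase space and the proofs. Conclusions are given in Section 5.

## 2. Hamiltonian Model

The Hamiltonian is $H=\frac12(p_x^2+p_y^2)+V$, with

$$V=c_1\big(y^2+(\lambda x)^2\big)+c_2y-c_3\big((\lambda x)^4+y^4-6(\lambda x)^2y^2\big)$$

and $c_1=5$, $c_2=3$, $c_3=-3/10$. Put $\ell=(5/4)^{1/3}$, $\lambda x=\ell\xi$ and $y=\ell Y$. From now on energy is measured in units of $0.6\ell^4\approx0.808$, and time in units of $(0.6\ell^2)^{-1/2}$. The equations of motion become

$$\dot\xi=\lambda P,\qquad \dot P=-\lambda W_\xi,\qquad \ddot Y=-W_Y, \tag{1}$$

$$W=\tfrac12\big[k(\xi^2+Y^2)+8Y+\xi^4+Y^4-6\xi^2Y^2\big],\qquad k=\frac{50}{3\ell^2}\approx14.363 .$$

With $u=1-Y$, $B=6\xi^2-k-6$ and $G(\xi)=W(\xi,1)$, the energy is $E=\frac12P^2+G+f$, where

$$f=\tfrac12\dot u^2+\mathcal V_B(u),\qquad \mathcal V_B=\tfrac12u^4-2u^3+Bq,\qquad q=u-\tfrac12u^2 .$$

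Along a trajectory $\dot f=q\dot B$.

For $B<0$ the potential $\mathcal V_B$ has one well. For $B>0$ it has a lower well and an upper well, separated by a barrier with $0<Y<1$. The change occurs at the *folds* $\xi=\pm\xi_f$, where $\xi_f^2=(k+6)/6$.

Let $u_c(B)<0$ be the upper minimum, let $\omega^2=\mathcal V_B''(u_c)$, and let $W_c=G+\mathcal V_B(u_c)$. The coordinate $Y_c=1-u_c$ increases with $B$, and

$$\frac{dW_c}{d(\xi^2)}=\frac23\Big(k+\frac1{Y_c}-4Y_c^2\Big).$$

Hence $W_c$ has a single nondegenerate maximum on each side. These are the upper saddles $\xi=\pm\xi_s$, where $4Y_c^3-kY_c-1=0$. Their energy is $E_s\approx33.43$, or $27.0123$ in the original units. We write $\omega_s$ for the value of $\omega$ there.

For frozen $B$, the *large orbit* of energy $f$ is the orbit through the largest root $u$ of $\mathcal V_B=f$. Let $T$ be its period, and write the area it encloses in the $(u,\dot u)$ plane as $8\pi+A(B,f)$. Then

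$$\partial_fA=T,\qquad \partial_BA=-\oint q\,dt. \tag{2}$$

Let $h(\xi,A)$ be the corresponding value of $G+f$. Part (a) of the next lemma is a classical property of quartic oscillators.

**Lemma 1.** *Let $R=2(f-\mathcal V_B)=-Y^4+(B+6)Y^2-8Y+3-B+2f$.*

*(a) $A$ is the period of $\sqrt R\,dY$ around the two zeros of $R$ that are not turning points of the large orbit.*

*(b) For $B>0$ and $A=0$ we have $h=W_c$ and $T=2\pi/\omega$.*

*(c) $h(\xi,0)<E_s$ for all $\xi\ne\pm\xi_s$.*

*Proof.* At infinity, the coefficient of $1/Y$ in $\sqrt R$ is $\pm4i$ for all $B$ and $f$. The periods around the two pairs of zeros therefore differ by $8\pi$. The sign is fixed by the limit $B=f=0$, where the area is $2\int_0^4\sqrt{u^3(4-u)}\,du=8\pi$ and the other period vanishes. This proves (a).

For $f$ just above $\mathcal V_B(u_c)$, the other period is, up to sign, the area of the small oscillation about $u_c$. The sign is positive by (2). This proves (b), and also (c) for $B\ge0$.

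Now let $B<0$ and $A=0$. Since $R$ has two real zeros and no cubic term,

$$R=\big(L^2-(Y+m)^2\big)\big((Y-m)^2+n^2\big),\qquad m(L^2+n^2)=4,\quad L,n>0.$$

The square root of the second factor is convex, so Jensen's inequality gives $8\pi\ge\pi L^2\sqrt{4m^2+n^2}$. After eliminating $n$ this reads

$$(L^2-4/m)(L^4-4m^2L^2-16m)\ge0 .$$

The first factor is negative, so $L^2(L^2-4m^2)\le16m$.

Suppose that $L>m+1.7$. Then $mL^2<4$ forces $m<0.7$. It follows that $L^2-4m^2>2.89$ and $L^2>6.8m$, which is a contradiction. Thus $Y\le L-m\le1.7$ on the orbit, and $h(\xi,0)\le W(\xi,1.7)$. The last function is convex in $\xi^2$, and its values at $\xi=0$ and $\xi=\xi_f$ are below $31.8$ and $32.5$. $\square$

Let $T_0(\xi)$ be the period at $A=0$, and let $P_0(\xi)=\sqrt{2(E_s-h(\xi,0))}$. Define

$$\Phi=2\pi\int_{-\xi_f}^{\xi_f}\frac{d\xi}{T_0P_0},\qquad \beta=12\xi_fP_0(\xi_f),\qquad \varepsilon=\beta\lambda,\qquad a=\frac{2\pi(E-E_s)}{\omega_s\varepsilon}. \tag{3}$$

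By Lemma 1(c), $0<\Phi<\infty$. The number $a$ is the scaled excess energy. For orientation, the energy $28$ in the original units gives $a\approx0.05/\lambda$.

## 3. Behaviour of the Trajectories as $\lambda$ Decreases

The barrier between the two wells rises with $|\xi|$, because $\partial W/\partial(\xi^2)=\xi^2+k/2-3Y^2>0$ on it. Fix a small $d>0$ such that the barrier exceeds $E_s$ for $|\xi|\ge\xi_s-d$. For $E$ near $E_s$, the accessible region there splits into an upper valley and a lower valley. The two parts of the upper valleys with $\big||\xi|-\xi_s\big|\le d$ are called the *necks*.

A trajectory is *incoming* if it crosses the left neck from $\xi=-\xi_s-d$ to $\xi=-\xi_s+d$. These are the transit orbits of Conley [1968], which in numerical work are sampled on the periodic orbit dividing surface.

An incoming trajectory is *matched* if $\xi$ then increases strictly until it reaches $5$ in the lower valley, after which the trajectory escapes to infinity in the quadrant $\xi>0$, $Y<0$. Matching is *complete* if every incoming trajectory is matched. Entrance from the right is the mirror image.

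**Theorem 1.** *For every $\delta>0$ there are $\lambda_0,\delta'>0$ such that the following holds for $\lambda<\lambda_0$ and $0<E-E_s\le\delta'\lambda$.*

1. ***First case, $\cos(\Phi/\lambda)\le-\delta$.*** *Matching is complete.*
2. ***Second case, $\delta\le\cos(\Phi/\lambda)\le\frac12-\delta$.*** *Every incoming trajectory reaches the lower right valley and turns back before $\xi=\xi_s$. None is matched.*
3. ***Third case, $\cos(\Phi/\lambda)\ge\frac12+\delta$.*** *Every incoming trajectory reaches the neck of the other upper saddle. None is matched.*

This follows from a description that holds for every bounded $a$. For $z\in\mathbb C\setminus\{0\}$ put

$$\sigma(z)=1-|1-z|^2,\qquad D_a=\{z:\sigma(z)\ge e^{-a}\}.$$

The real constants $g,g'$ below are given by (16).

**Theorem 2.** *Consider a sequence of parameters along which $\lambda\to0$, the scaled energy tends to a limit $a\ge0$, and $\Phi/\lambda+g'a\to\theta\pmod{2\pi}$.*

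*Every sequence of incoming trajectories has a subsequence which, rescaled near the left fold, converges to a solution of the first Painlevé equation with label $z\in D_a$. (The scaling and the label are defined in Section 4.) Every interior point of $D_a$ occurs in this way. Put*

$$z'=\bar z\,\exp\big(i\theta+ig\ln|z|\big). \tag{4}$$

*Far enough along the subsequence:*

1. *If $\sigma(z')<-e^{-a}$, the trajectories are matched.*
2. *If $-e^{-a}<\sigma(z')<0$, they turn back in the lower right valley before $\xi=\xi_s$.*
3. *If $\sigma(z')>0$, they enter the right neck and are not matched. They cross this neck if $\sigma(z')>e^{-a}$. They do not cross it on this visit if $\sigma(z')<e^{-a}$.*

*Proof of Theorem 1.* If the theorem failed, there would be a sequence of counterexamples with $\lambda\to0$, $a\to0$ and $\Phi/\lambda\to\theta\pmod{2\pi}$. Since $D_0=\{1\}$, we have $z'=e^{i\theta}$ and $\sigma(z')=2\cos\theta-1$. The three cases of Theorem 1 are then those of Theorem 2, which is a contradiction. $\square$

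**Corollary.** *(a) There is $c>0$ such that, for each fixed $E>E_s$ close enough to $E_s$, the set of $\lambda$ with complete matching has at least $c/(E-E_s)$ connected components.*

*(b) For each $a>0$ there are arbitrarily small $\lambda$ at which some trajectories enter over one upper saddle and leave directly over the other.*

*Proof.* (a) Take $\delta=1/4$ in Theorem 1, and let $\lambda$ run over the interval $\delta'/2\le(E-E_s)/\lambda\le\delta'$. Incoming trajectories exist there by Theorem 2, because $z=1$ is interior to $D_a$. The phase $\Phi/\lambda$ sweeps an interval of length $\Phi\delta'/(2(E-E_s))$. Matching is complete at the odd multiples of $\pi$ and absent at the even ones.

(b) Take $\theta=0$ and $z=1$ in Theorem 2. $\square$

Theorem 1 also shows that the size of the Hénon stability parameter does not decide whether matching occurs. As $E\downarrow E_s$ at fixed $\lambda$, this parameter tends to $\cosh(2\pi\varkappa/\varpi)$, where $\pm\varkappa,\pm i\varpi$ are the eigenvalues at the upper saddle. Here $\varkappa=O(\lambda)$ and $\varpi\to\omega_s$. Complete matching therefore occurs with stability parameters arbitrarily close to the marginal value $1$.

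## 4. Phase Space Structure

Throughout this section $E-E_s=O(\lambda)$, and $c,C$ denote positive constants independent of $\lambda$. An incoming trajectory follows the upper valley to the left fold, oscillates across the caldera, and is sorted at the right fold. We estimate each kind of motion and then join the pieces.

### 4.1. The neighbourhood of a fold

Near a fold, and for $P>0$, we have $\dot B=\pm\varepsilon\chi$ with $\chi=12|\xi|P/\beta$. Since $P^2=2(E-G-f)$, the factor $\chi$ is an analytic function of $(B,f,E)$, equal to $1$ at $(0,0,E_s)$. For a small scale $\nu\ge\varepsilon^{1/5}$ put

$$u=\nu^2U,\quad B=\nu^4b,\quad f=\nu^6\varphi,\quad t=s/\nu,\quad \mu=\pm\varepsilon/\nu^5 .$$

With primes denoting $d/ds$ and with $Q=U-\frac12\nu^2U^2$,

$$U''=6U^2-b+\nu^2(bU-2U^3),\qquad b'=\mu\chi,\qquad \varphi'=\mu\chi Q. \tag{5}$$

For $\nu=\varepsilon^{1/5}$ and $\tau=-b$, the formal limit is the first Painlevé equation

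$$\frac{d^2U}{d\tau^2}=6U^2+\tau. \tag{6}$$

We describe a pole of (6) by $(p,F)$, where $p$ is its position and $F$ is $-14$ times the coefficient of $(\tau-p)^4$ in the Laurent series. A *turning point* of a trajectory of (1) will mean an instant at which $\dot u=0$ and $u$ is the largest root of $\mathcal V_B=f$.

**Lemma 2.** *(a) Take $\nu=\varepsilon^{1/5}\to0$. Suppose that the scaled states of a sequence of trajectories converge at one instant, or that their data $(b,\varphi)$ converge at one turning point. Then the trajectories converge to a real solution of (6) on every compact $\tau$ interval. The convergence is in $C^1$ away from the poles, and the turning point data $(-b,\varphi)$ converge to the pole data $(p,F)$.*

*(b) Take a compact set of $(b,\varphi)$ on which the largest real zero of $4U^3-2bU+2\varphi$ is simple. For small $\nu$ and $\mu$, the map of (5) from one turning point to the next is defined there. Its derivatives in $(b,\varphi,\mu)$ are bounded uniformly in $\nu$. For $\nu=0$ it is the map from one pole to the next.*

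*Proof.* Where $U$ is bounded, (5) is a regular perturbation. For large $U$ we use a modified energy, a device borrowed from proofs of the Painlevé property [Hinkkanen & Laine, 1999]. Put $w=1/U$ and $v=w'/2$. Equation (5) and the definition of $f$ give the exact identity

$$Q=-(v/w)'-\tfrac12bw+\varphi w^2 .$$

Set $F=\varphi+\mu\chi v/w$. Then

$$\begin{aligned}
F'&=\mu\chi\big(Fw^2-\mu\chi vw-\tfrac12bw\big)+\mu^2\nu^4\chi(\chi_B+q\chi_f)\,v/w,\\
v'&=1+\tfrac12\nu^2bw-\tfrac32bw^2+2Fw^3-2\mu\chi vw^2,\\
v^2+\tfrac14\nu^2&=w\big(1+\tfrac14\nu^2bw-\tfrac12bw^2+\tfrac12Fw^3-\tfrac12\mu\chi vw^2\big).
\end{aligned} \tag{7}$$

The last line is the energy relation. Since $v'$ is near $1$, we take $v\in[-v_0,v_0]$ as the independent variable, with $v_0$ small.

Write $m=v^2+\nu^2/4$, $w=m\Lambda$, $\kappa_1=\nu v/m$ and $\kappa_2=\nu^2/m$. The functions $\kappa_i$ do not involve the unknowns, and they satisfy $|\kappa_1|\le1$ and $0\le\kappa_2\le4$. Moreover

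$$\nu v/w=\kappa_1/\Lambda,\qquad q=\kappa_2/\Lambda-\kappa_2^2/(2\Lambda^2),\qquad f=\nu^6F-\nu^5\mu\chi\kappa_1/\Lambda .$$

Apply the implicit function theorem to the last line of (7) together with $\chi=\chi(\nu^4b,f,E)$. For bounded $(b,F,\mu)$ it gives $(\Lambda,\chi)$ near $(1,1)$, analytically in $(b,F,\mu,v,\nu,\kappa_1,\kappa_2)$.

Hence $d(b,F)/dv$ has derivatives of every order in $(b,F,\mu)$ that are bounded uniformly in $\nu$. It also differs by $O(\nu^2)$ from its value at $\nu=0$, because the $\kappa_i$ occur only with a factor $\nu^3$.

At $v=\pm v_0$ the change to $(U,U',b)$ is regular. At $v=0$ we have a turning point with $F=\varphi$ if $\nu>0$. If $\nu=0$ we have a pole, and substitution of the Laurent series shows that $F$ is the pole datum defined above. A compact interval contains finitely many poles, so (a) follows.

For $\mu=\nu=0$ the solution is a Weierstrass function. It descends from a pole to the largest zero of the cubic and returns, reaching $v=-v_0$ transversally. Composing the maps in the two charts gives (b). $\square$

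By Lemma 1(a), the scaled area $\nu^{-5}A$ is an integral over a bounded contour in the $U$ plane. It is therefore analytic in $(b,\varphi,\nu^2)$ on the sets of Lemma 2(b). Its value at $\nu=0$, written as a function of $(p,F)=(-b,\varphi)$, is denoted by $\hat A(p,F)$. This is a period of $\sqrt{4U^3+2pU+2F}\,dU$.

### 4.2. Large oscillations

Let $\xi_j,B_j,A_j$ be the values at consecutive turning points, with $\xi_j$ bounded. Put $\nu_j=\min(|B_j|,1)^{1/4}$ and $\mu_j=\varepsilon/\nu_j^5$.

**Lemma 3.** *If $\mu_j$ and $|A_j|/\nu_j^5$ are small, the next turning point exists and*

$$A_{j+1}-A_j=O(\varepsilon\mu_j^2). \tag{8}$$

*If also $P\ge c$, then*

$$\frac1\lambda\int_{\xi_j}^{\xi_{j+1}}\frac{d\xi}{PT}=1+O(\mu_j^2), \tag{9}$$

*where $T$ and $P=\sqrt{2(E-h)}$ are evaluated at $A=A_j$. On a stretch with $P\ge c$ and $|B|\ge B_1$, where $B_1\le1$, we have $\sum\mu_j^2=O(\varepsilon B_1^{-5/4})$.*

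*Proof.* We use the argument which shows that a symmetric one-step method has even order [Hairer *et al.*, 2006]. Near a fold, fix $E$ and $\nu=\nu_j$, and let $\mathcal R_\mu$ be the map of Lemma 2(b). That lemma applies near $\hat A=0$. For $b=-1$ the cubic has one real zero, and for $b=1$ its double zero lies to the left of its simple zero.

We have $\mathcal R_0=\mathrm{id}$, and time reversal gives $\mathcal R_{-\mu}=\mathcal R_\mu^{-1}$. Write $\mathcal R_\mu=\mathrm{id}+\mu Z+\mu^2Z_2+O(\mu^3)$. The symmetry forces $2Z_2=DZ\cdot Z$. Thus $\mathcal R_\mu$ agrees with the time-$\mu$ flow of $Z$ up to $O(\mu^3)$.

The field $Z$ is the integral of the slow velocity over one frozen period. By (2) it preserves $A$. This gives $A_{j+1}-A_j=O(\nu^5\mu^3)$, which is (8), and it gives (9).

Away from the folds, apply the same argument to the smooth return map in $(\xi,P)$, with parameter $\lambda$. There $Z=T(P,-\partial_\xi h)$, and $P$ is allowed to vanish.

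Finally, near a fold $|B_{j+1}-B_j|\asymp\varepsilon|B_j|^{-1/4}$, so the sum is bounded by $C\varepsilon\int_{B_1}^\infty B^{-9/4}dB$. The remaining $O(1/\lambda)$ steps contribute $O(\lambda)$. $\square$

In particular, suppose that $A=O(\varepsilon)$ initially and that $M$ is large. Then $A/\varepsilon$ changes by $O(M^{-5/4})$ on any stretch with $|B|\ge M\varepsilon^{4/5}$ and $P\ge c$. The proof also applies to the poles of (6), with $\varepsilon=1$ and $\mu_j=|p_j|^{-5/4}$.

### 4.3. The upper valleys and the necks

For $B>0$ put $\eta=u-u_c$ and

$$K=\tfrac12\dot\eta^2+\mathcal V_B(u)-\mathcal V_B(u_c),\qquad J=\frac K\omega+\frac{\dot\omega}{2\omega^2}\,\eta\dot\eta .$$

**Lemma 4.** *Consider motion near $u_c$ with $J=O(\lambda)$, bounded $\xi$, and $B\ge M\varepsilon^{4/5}$, where $M$ is large. Then*

$$\Big|\frac{d}{dt}\sqrt J\Big|\le C\lambda^2B^{-13/8}. \tag{10}$$

*In particular, $\sqrt{J/\varepsilon}$ changes by $O(M^{-5/8})$ between a neck and $B=M\varepsilon^{4/5}$.*

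*Proof.* Put $\nu=B^{1/4}$ and $\Gamma=6(u_c-1)$. Then

$$\ddot\eta=-\omega^2\eta-\Gamma\eta^2-2\eta^3-\ddot u_c .$$

We have $\omega\asymp\nu$, $\dot B=O(\lambda)$ and $\ddot B=O(\lambda^2)$. Consequently

$$\dot\Gamma=O(\lambda\nu^{-2}),\quad \ddot u_c=O(\lambda^2\nu^{-6}),\quad \dot\omega/\omega^2=O(\lambda\nu^{-5}),\quad \tfrac{d}{dt}(\dot\omega/\omega^2)=O(\lambda^2\nu^{-9}).$$

Since $\lambda\nu^{-5}$ and $J\nu^{-5}$ are small, $J\asymp\dot\eta^2/\nu+\nu\eta^2$. Direct differentiation gives

$$\dot K=\omega\dot\omega\eta^2+\tfrac13\dot\Gamma\eta^3-\dot\eta\ddot u_c,\qquad \tfrac d{dt}(\eta\dot\eta)=2K-2\omega^2\eta^2+O(\eta^3)-\eta\ddot u_c .$$

In $\dot J$ the terms proportional to $\dot\omega K$ and $\dot\omega\eta^2$ cancel. The others are bounded by $C\lambda\nu^{-13/2}\sqrt J\,(J+\lambda)$, which proves (10). Between a neck and the fold, conservation of energy gives $|P|\ge c$, and so $|\dot B|\ge c\lambda$. Integrating (10) proves the last claim. $\square$

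**Lemma 5.** *(a) An incoming trajectory leaves the left neck with $2\pi J/\varepsilon\le a+o(1)$.*

*(b) Fix $\delta>0$. For small $\lambda$, a trajectory that leaves the left neck inwards, near $u_c$ and with $2\pi J/\varepsilon\le a-\delta$, is incoming.*

*Proof.* Put $r=\xi+\xi_s$. In the neck, as long as $J=O(\lambda)$,

$$E=\tfrac12P^2+W_c+\omega J+O(\lambda^{3/2}),\qquad E_s-W_c\asymp r^2. \tag{11}$$

(a) Consider the last time before the exit at which $r=\lambda^{3/4}$. At that time $P\ge0$, and conservation of energy gives $\omega_sJ\le E-E_s+O(\lambda^{3/2})$.

Set $\tilde P=P+\lambda\dot u\,\partial_\xi u_c$. Until the exit, and while $J=O(\lambda)$,

$$\dot{\tilde P}=-\lambda\big(W_c'(\xi)+O(\eta^2)\big)+O(\lambda^2)\ge c\lambda r,\qquad \dot r=\lambda\tilde P+O(\lambda^{5/2}).$$

Thus $\tilde P+\sqrt c\,r$ starts above a multiple of $\lambda^{3/4}$ and grows exponentially at a rate of order $\lambda$. The exit is reached within time $O(\lambda^{-1}|\ln\lambda|)$. By (10), $\sqrt J$ changes by $O(\lambda|\ln\lambda|)$ in that time. So the bound $J=O(\lambda)$ persists, and (a) follows.

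(b) Follow the trajectory backwards. While $2\pi J/\varepsilon\le a-\delta/2$, equation (11) gives $P\ge c(\sqrt\lambda+|r|)$. At this speed the neck is crossed within time $O(\lambda^{-1}|\ln\lambda|)$, and by (10) the bound on $J$ persists for that long. $\square$

By reflection and time reversal, Lemma 5 also decides which trajectories cross the right neck.

### 4.4. Real solutions of the Painlevé equation

We use three known results.

**(P1) Stokes multipliers** [Kapaev, 1988; Masoero, 2010a]. Solutions of (6) correspond bijectively to quintuples $(s_j)_{j\in\mathbb Z_5}$ with $s_j=i(1+s_{j+2}s_{j+3})$. Real solutions are those with $s_{-j}=-\bar s_j$.

These relations imply that $s_1\ne0$ for a real solution, and that $s_1$ determines the other multipliers. The *label* $z=i/s_1$ therefore parametrizes the real solutions by $\mathbb C\setminus\{0\}$. Eliminating $s_2$ and $s_3$ gives $s_0=i\sigma(z)$. The label $z=1$ belongs to the tritronquée solution.

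**(P2) Behaviour as $\tau\to-\infty$** [Kapaev, 1988; Long *et al.*, 2016; Long & Xia, 2024].

- If $\sigma>0$, then $U=-\sqrt{|\tau|/6}+|\tau|^{-1/8}(D\cos\phi+o(1))$. Here $\pi24^{1/4}D^2=-\ln\sigma$, and the phase $\phi(\tau)$ increases to infinity.
- If $\sigma=0$, then $U\sim\sqrt{|\tau|/6}$.
- If $\sigma<0$, then away from the zeros of $\sin\phi$,

$$U=\sqrt{|\tau|/6}\Big(\frac3{\sin^2\phi}-1+o(1)\Big),\qquad 2\phi=\tfrac45\,24^{1/4}|\tau|^{5/4}+\frac5{8\pi}\ln|\sigma|\,\ln|\tau|+\text{const}. \tag{12}$$

**(P3) Poles on the positive axis** [Masoero, 2010a,b]. A solution has a pole with data $(p,F)$ if and only if the equation $\mathsf y''=(4x^3+2px+2F)\mathsf y$ has the same Stokes multipliers. For real data with $p\to+\infty$ and $\hat A$ bounded, the corresponding label satisfies, uniformly,

$$z=-\exp\big(-\tfrac12\hat A+i\Psi\big)+o(1). \tag{13}$$

Here $\frac12\hat A\pm i\Psi$ are the periods of $\sqrt{4x^3+2px+2F}\,dx$ around the real zero and one of the two complex zeros.

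Formula (13) is the WKB estimate $u_{\pm2}\approx-e^{\chi_{\pm2}}$ of Masoero [2010b], whose cross-ratios $u_{\pm2}$ equal $s_{\pm1}/i$. The orientation of the cycles does not affect the argument, since changing it only replaces $z$ by $\bar z$ or $g$ by $-g$. We take $\Psi>0$, exchanging $s_1$ and $s_{-1}$ in the label if necessary.

Homogeneity and Legendre's relation give, near $\hat A=0$,

$$\Psi=p^{5/4}\psi\big(\hat Ap^{-5/4}\big),\qquad \frac{\partial\Psi}{\partial p}\Big|_{\hat A}=\frac{2\pi}{\partial_F\hat A}, \tag{14}$$

where $\psi$ is analytic and $\psi(0)>0$.

Let $\hat J$ be the limit of $J/\varepsilon$ in the scaling $\nu=\varepsilon^{1/5}$. It is given by the formula for $J$ with the potential $-2U^3-\tau U$, and it satisfies (10) with $\lambda=1$ and $B=|\tau|$.

**Lemma 6.** *Let $U$ be a real solution of (6) with label $z$.*

*(a) $U\sim-\sqrt{|\tau|/6}$ as $\tau\to-\infty$ if and only if $\sigma>0$. In that case $2\pi\hat J\to-\ln\sigma$.*

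*(b) If $\sigma<0$, there are poles $p_n\to-\infty$, and $\hat A(p_n,F_n)\to-\ln|\sigma|$.*

*(c) There are poles $p_n\to+\infty$ with $\hat A(p_n,F_n)\to-2\ln|z|$.*

*Proof.* (a) The equivalence is contained in (P2). For $\sigma>0$ put $\eta=U+\sqrt{|\tau|/6}$. Then $\eta=O(|\tau|^{-1/8})$, and (6) gives $\eta''=O(|\tau|^{3/8})$. Interpolation gives $\eta'=O(|\tau|^{1/8})$. So $\hat J$ is bounded, and it converges by (10). If $D>0$, evaluation at the extrema of $\eta$ gives the limit $24^{1/4}D^2/2$. If $D=0$, the three bounds hold with $o$ in place of $O$, and the limit is $0$.

(b) Rescale $U$ by $|\tau|^{1/2}$ and time by $|\tau|^{-1/4}$. By (12), the solution approaches the degenerate Weierstrass function, for which $\hat A=0$. The charts of Lemma 2 then give exactly one pole near each zero of $\sin\phi$, with $\hat A|p|^{-5/4}\to0$. By (8), $\hat A(p_n,F_n)=\alpha+O(|p_n|^{-5/4})$ for some $\alpha$.

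Here $\hat A$ is the analytic continuation of the area of the small oscillations of $\eta''+(24|p|)^{1/2}\eta=6\eta^2$. The standard frequency correction for this oscillator is

$$\frac{2\pi}{\partial_F\hat A}=(24|p|)^{1/4}-\frac{5\hat A}{8\pi|p|}+O(|p|^{-9/4}).$$

Summing (9) gives

$$2\pi n=\tfrac45\,24^{1/4}|p_n|^{5/4}-\frac{5\alpha}{8\pi}\ln|p_n|+O(1).$$

Since $2\phi(p_n)=2\pi n+O(1)$, comparison with (12) gives $\alpha=-\ln|\sigma|$.

(c) By (14), the quantity $-\frac12\hat A+i\Psi$ is a coordinate on the real pole data near the curve $\hat A=0$. Its range contains a sector about the positive imaginary axis. Consider the disc of radius $1/2$ about $\log(-z)+2\pi in$. On this disc, by (13), the logarithm of minus the label differs from the coordinate by $o(1)$ as $n\to\infty$. Brouwer's theorem gives a point at distance $o(1)$ from the centre whose label is exactly $z$. By (P3) it is a pole of $U$. $\square$

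### 4.5. The phase accumulated across the caldera

**Lemma 7.** *Let $A=\varepsilon\alpha$, with $\alpha$ and $a$ bounded. Fix a large $p$, and let $\xi_p>0$ be the point where $B=-p\varepsilon^{4/5}$. As $\lambda\to0$,*

$$\frac{2\pi}\lambda\int_0^{\xi_p}\frac{d\xi}{PT}=\frac12\Big(\frac\Phi\lambda+g'a-\frac g2\alpha\Big)-p^{5/4}\psi(\alpha p^{-5/4})+o(1), \tag{15}$$

*where*

$$g'=-\beta\omega_s\int_{-\xi_f}^{\xi_f}\frac{d\xi}{T_0P_0^3},\qquad g=-4\psi'(0)-2\beta\int_{-\xi_f}^{\xi_f}\partial_A\Big(\frac{2\pi}{PT}\Big)\Big|_{A=0,\,E=E_s}d\xi. \tag{16}$$

*Both integrals converge.*

*Proof.* Fix a small $B_*$. On $|B|\ge B_*$ we use Taylor's formula in $A$ and $E$.

On $|B|\le B_*$ put $\kappa=A|B|^{-5/4}$. By the scaling of Section 4.1, the integrand, including the factor $2\pi/\lambda$, is

$$\varepsilon^{-1}|B|^{1/4}\,\Theta(\kappa,|B|^{1/2},E)\,d|B|,$$

with $\Theta$ analytic near $(0,0,E_s)$. By (14), the function $\Theta_0(\kappa)=\Theta(\kappa,0,E_s)$ equals $\frac54(\psi-\kappa\psi')$. In particular $\Theta_0'(0)=0$. The contribution of $\Theta_0$ integrates exactly, and equals

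$$\varepsilon^{-1}B_*^{5/4}\psi(0)+\alpha\psi'(0)-p^{5/4}\psi(\alpha p^{-5/4})+O(\varepsilon).$$

The rest has the expansion

$$\Theta-\Theta_0=\theta_0+\kappa\theta_1+(E-E_s)\theta_2+O\big(|B|^{1/2}\kappa^2+\lambda|\kappa|+\lambda^2\big).$$

The coefficients depend only on $B$, with $\theta_0,\theta_1=O(|B|^{1/2})$ and $\theta_2=O(1)$. The contributions of the first three terms therefore converge at $B=0$, and extending them to $B=0$ changes them by $O(\varepsilon^{2/5})$. The remainder, integrated over $|B|\ge p\varepsilon^{4/5}$, also contributes $O(\varepsilon^{2/5})$. Collecting terms gives (15) and (16). $\square$

### 4.6. Proof of Theorem 2

**Entrance.** By Lemma 5(a), we may assume that $2\pi J/\varepsilon$ at the exit of the left neck tends to some $a_{\rm in}\le a$. Lemma 4 carries the trajectories to $B=M\varepsilon^{4/5}$, where their scaled states are bounded. By Lemma 2(a), a subsequence converges to a solution $U_L$ of (6). Let $z$ be its label.

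Lemma 4 applies for every larger $M$. It shows that $U_L\sim-\sqrt{|\tau|/6}$ and $2\pi\hat J\to a_{\rm in}$ as $\tau\to-\infty$. Lemma 6(a) then gives $\sigma(z)=e^{-a_{\rm in}}$, so $z\in D_a$.

Conversely, let $z$ be interior to $D_a$. Choose trajectories whose scaled states agree with the solution of label $z$ at one regular point. Lemmas 2(a), 6(a), 4 and 5(b), used in this order backwards in time, show that they are incoming.

**Crossing.** Choose a large pole $(p_L,F_L)$ of $U_L$ from Lemma 6(c). It is a limit of turning points. Starting from these, Lemma 3 keeps $A=O(\varepsilon)$, and Lemma 1(c) keeps $P\ge c$. So the trajectories cross the caldera with $\xi$ increasing.

Stop at the last turning point on the right with $B\le-p_L\varepsilon^{4/5}$. Its scaled data are bounded. Along a subsequence they converge to a pole $(p_R,F_R)$ of a solution $U_R$, with $p_R\ge p_L$. Since the convergence holds on all compact $\tau$ intervals, larger choices of $p_L$ lead to the same $U_R$. Let $z_R$ be its label.

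Let $\varepsilon\alpha$ be the value of $A$ at the turning point nearest to $\xi=0$. We may assume that $\alpha$ converges. Summing (8) outwards from this point gives $A_j=\varepsilon\alpha+O(\varepsilon\mu_j)$. In the limit,

$$\hat A(p_L,F_L)=\alpha+O(p_L^{-5/4}),\qquad \hat A(p_R,F_R)=\alpha+O(p_L^{-5/4}). \tag{17}$$

Replacing $A_j$ by $\varepsilon\alpha$ changes the left side of (9) by $O(\varepsilon\mu_j/\nu_j^5)=O(\mu_j^2)$. We now sum (9) over the crossing, which consists of a whole number of steps, and apply Lemma 7 to each half. In the limit,

$$\Psi(p_L,F_L)+\Psi(p_R,F_R)\equiv\theta-\tfrac12g\alpha+O(p_L^{-5/4})\pmod{2\pi}. \tag{18}$$

Let $p_L\to\infty$. Equations (13) and (17) give $|z_R|=|z|$ and $\alpha=-2\ln|z|$. Equations (13) and (18) give $\arg z+\arg z_R\equiv\theta+g\ln|z|$. Hence $z_R=z'$. In particular the limit does not depend on the further subsequences.

**Exit when $\sigma(z')>0$.** On the right, $\tau$ decreases with time. By Lemmas 2(a), 6(a) and 4, the trajectories follow the upper valley to the right neck, and $2\pi J/\varepsilon\to-\ln\sigma(z')$. The barrier separates them from the lower valley for as long as $\xi$ increases, so they are not matched. By Lemma 5, they cross the neck if $-\ln\sigma(z')<a$, and they do not cross it on this visit if $-\ln\sigma(z')>a$. This proves statement 3.

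**Exit when $\sigma(z')<0$.** By Lemmas 2(a), 6(b) and 3, the trajectories reach $\xi=\xi_s-d$ in the lower valley, with $A/\varepsilon\to\alpha'=-\ln|\sigma(z')|$. By (8), this limit is unchanged during any further $O(\lambda^{-3/2})$ steps. By Lemma 1(b), at the turning points

$$\tfrac12P^2=(E-E_s)+(E_s-W_c(\xi))-\frac{\omega A}{2\pi}+O(\lambda^2). \tag{19}$$

Suppose first that $\alpha'>a$. The right side of (19) is then negative for $|\xi-\xi_s|\le c\sqrt\lambda$. The steps in $\xi$ are $O(\lambda)$, so the trajectory cannot pass this interval. To the left of the interval, $\partial_\xi h=W_c'+O(\lambda)\ge c\sqrt\lambda$. While $P\ge0$, each step therefore lowers $P$ by at least $c\lambda^{3/2}$. So $P$ becomes negative within $O(\lambda^{-3/2})$ steps. This proves statement 2.

Suppose now that $\alpha'<a$. Then (19) gives $|P|\ge c\sqrt\lambda$ at the turning points. Between them $P$ changes by $O(\lambda)$, so it stays positive. The trajectory reaches $\xi=5$ within $O(\lambda^{-3/2})$ steps, with $Y<0$ and $P\ge c$.

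It remains to show that it escapes. Put $\rho^2=\xi^2/\lambda^2+Y^2$. Using $W\le E$, we find

$$\frac{d^2}{dt^2}\frac{\rho^2}2=2(E-W)-\xi W_\xi-YW_Y\ge-4E+12Y+k(\xi^2+Y^2).$$

The right side exceeds a positive constant when $\xi^2+Y^2\ge25$. At $\xi=5$ we have $\rho\ge5/\lambda$ and, for small $\lambda$, $\dot\rho>0$. Since $\xi^2+Y^2\ge\lambda^2\rho^2$, the inequality keeps applying, and $\rho$ increases to infinity. On both coordinate axes $W>E$ in this region, so the trajectory stays in its quadrant. This proves statement 1. $\square$

## 5. Conclusions

Near the energy of the upper saddles, dynamical matching in the stretched caldera is not controlled by one critical value of $\lambda$. For small $\lambda$ and $E-E_s=o(\lambda)$, it is complete in windows that are asymptotically

$$\frac{\Phi}{(2n+\frac32)\pi}<\lambda<\frac{\Phi}{(2n+\frac12)\pi},\qquad n\to\infty .$$

These windows fill half of each period in $1/\lambda$. In a further sixth of the period, all incoming trajectories turn back in the lower valley. In the remaining third, all are sent to the other upper saddle.

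The mechanism is a coherence of phase. The incoming trajectories start their large oscillations together at the left fold, and the phase with which they reach the right fold selects their exit. At excess energies comparable with $\lambda$, the bundle opens into the disc $D_a$, and the map (4) determines which parts of it go to each exit.

The constants $\lambda_0$ and $\delta'$ are not explicit, so the proof does not tell how many windows occur at the particular energy $28$ of the numerical studies. It also concerns only the first passage, and does not follow the trajectories that turn back.
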